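\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cocycle invariants of handlebody-links without moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishii, Iwakiri, Jang and Oshiro
that a $G$-family of quandles yields homology and cocycle invariants of
handlebody-links.
It uses neither Reidemeister moves nor IH-moves.
The invariance comes from the fact that a degree one map of the
$3$-sphere is homotopic to the identity.
\end{abstract}

\section{Introduction}

Quandles entered knot theory with the work of Joyce \cite{Joyce} and
Matveev \cite{Matveev}.
Building on the rack complex of \cite{FRS95}, Carter, Jelsovsky, Kamada,
Langford and Saito \cite{CJKLS} obtained link invariants by summing the
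values of a cocycle over the crossings of a colored diagram.
Ishii, Iwakiri, Jang and Oshiro \cite{IIJO}, extending \cite{II}, did the
same for handlebody-links by means of a $G$-family of quandles.
They attach a $2$-chain $W(D;C)$ to each coloring $C$ of a diagram $D$.
Their main theorem \cite[Theorem~5.5]{IIJO} states that six multisets
formed from these chains are invariants.

The proof in \cite{IIJO} rests on Ishii's theorem \cite{Ishii08} that six
local moves connect all diagrams of a handlebody-link.
That theorem needs both the Reidemeister theorem for spatial graphs and
the fact that IH-moves connect all trivalent spines of a handlebody.
Colorings and weights are then followed through each move, with arbitrary
orientations.
Further arguments show that $W(D;C)$ is a cycle and that the orientations
do not matter.
The later generalizations \cite{CIST,CLY,IIKKMO} also proceed by moves,
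as does every proof that we know of.

In this paper, we prove the whole theorem without moves.
The vertical lines of $\mathbb{R}^3$ form a family of loops in $S^3$
parametrized by $S^2$.
We show that a coloring turns \emph{any} family of loops into a chain map
from the parameter space to the complex of \cite{IIJO}, and that for the
vertical lines this map sends a fundamental cycle of $S^2$ to $W(D;C)$.
An orientation-preserving homeomorphism of $S^3$ changes the family only
by a homotopy.
So the cycle property and the independence of the projection, the spine
and the orientations are all obtained together.
Besides the Wirtinger presentation, which is already needed to state the
theorem, we quote three textbook facts: the Alexander--Whitney diagonal
is a chain map, homology can be computed with small simplices, and
$\pi_3(S^3)$ is detected by the degree.

Several ingredients are borrowed.
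The operators $e_q$ of Section~\ref{sec:algebra}, their Leibniz rule, and
its use to show that the action on homology is trivial are taken from the
algebraic treatment of rack homology in \cite{Clauwens,FG,CFLM}; a
Leibniz rule also appears in \cite{CIST}.
The description of colorings by paths adapts that of
\cite{Joyce,Matveev}; see \cite{Ishii22,Kamada} for related
constructions.
Rack spaces are compared with loop spaces in
\cite{FRS07,Clauwens,Mostovoy,Nosaka}, and the cycle of a classical knot
diagram is interpreted topologically in \cite{Eisermann,IK}.
Our chain map is a discrete analogue of Chen's iterated integrals
\cite{Chen}.
No result of these papers is assumed below.

Section~\ref{sec:algebra} recalls the chain complex and rewrites its
relations as a rule for multiplying matrices.
Section~\ref{sec:coloring} describes colorings without a diagram.
We construct the chain map in Section~\ref{sec:chainmap} and deduce the
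theorem, together with the formula for mirror images, in
Section~\ref{sec:invariants}.

\section{A $G$-family of quandles and its homology}
\label{sec:algebra}

Let $G$ be a group.
For non-empty sets $X,Y$ with maps $*^g:X\times X\to X$ and
$*^g:Y\times X\to Y$ ($g\in G$), consider the identities
\begin{gather*}
y*^1x=y,\qquad y*^{gh}x=(y*^gx)*^hx,\\
(y*^gx)*^hx'=(y*^hx')*^{h^{-1}gh}(x*^hx').
\end{gather*}
One calls $X$ a \textit{$G$-family of quandles} if they hold for $y\in X$
and moreover $x*^gx=x$.
One calls $Y$ an \textit{$X$-set} if they hold for $y\in Y$.
We fix such $X$ and $Y$, with no finiteness assumption.
Put $Q=X\times G$ and
\begin{gather*}
(x,g)*(x',h)=(x*^hx',h^{-1}gh),\\
y*(x,g)=y*^gx,\qquad (x,g)(x,h)=(x,gh).
\end{gather*}

Let $\Gamma$ be the group with generators $[q]$ ($q\in Q$) and relations
\[ [q][q']=[q'][q*q'],\qquad [x,g][x,h]=[x,gh]. \]
By the axioms, $\Gamma$ acts on $X$ and $Y$ from the right, with $[q]$
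acting as ${}*q$.
Let $\kappa:\Gamma\to G$ be the homomorphism $[x,g]\mapsto g$.
Then $\Gamma$ acts on $Q$ by
$(x,g)\gamma=(x\gamma,\kappa(\gamma)^{-1}g\kappa(\gamma))$, and we have
$q[q']=q*q'$ and $[q\gamma]=\gamma^{-1}[q]\gamma$.
These actions preserve the three operations above.
The subgroup $G_x=\{[x,g]\mid g\in G\}$ fixes $x$, is mapped
isomorphically onto $G$ by $\kappa$, and satisfies
$\gamma^{-1}G_x\gamma=G_{x\gamma}$.

Put $B_n=\mathbb{Z}[Y\times Q^n]$ for $n\geq0$, with the boundary
\begin{align*}
\partial(y,q_1,\ldots,q_n)=\sum_{i=1}^n(-1)^i\bigl\{
&(y,q_1,\ldots,q_{i-1},q_{i+1},\ldots,q_n)\\
&-(y*q_i,q_1*q_i,\ldots,q_{i-1}*q_i,q_{i+1},\ldots,q_n)\bigr\}.
\end{align*}
We write operators on $B_*$ on the right.
The group $\Gamma$ acts diagonally, and $e_q$ denotes the operator that
appends $q$ to a tuple.
For $c\in B_n$, the definitions give
\begin{equation}\label{eq:leibniz}
\begin{gathered}
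e_q\gamma=\gamma e_{q\gamma},\qquad
\partial(c\gamma)=(\partial c)\gamma,\\
\partial(ce_q)=(\partial c)e_q+(-1)^n(c[q]-c),
\end{gathered}
\end{equation}
and $\partial^2=0$ follows by induction on $n$.
Let $D_*$ be the smallest subgroup of $B_*$ that is stable under all
$e_q$ and contains the images of the operators
\begin{equation}\label{eq:relations}
e_{ab}-e_a-[a]e_b,\qquad e_ae_b\qquad(a=(x,g),\ b=(x,h)).
\end{equation}
The complex of \cite{IIJO} is $C_*=B_*/D_*$, and its homology is written
$H_*(X)_Y$.

\begin{lemma}\label{lem:complex}
The operators $e_q$, $\gamma$ and $\partial$ descend to $C_*$, and
$\Gamma$ acts trivially on $H_*(X)_Y$.
\end{lemma}

\begin{proof}
The first formula of \eqref{eq:leibniz} shows that $\Gamma$ preserves
$D_*$.
For $\xi=e_{ab}-e_a-[a]e_b$ and $c\in B_n$, we get
$\partial(c\xi)=(\partial c)\xi$ and
\[ \partial(ce_ae_b)=(\partial c)e_ae_b
+(-1)^nc\bigl\{(e_a+[a]e_b)-(e_b+[b]e_{a*b})\bigr\}. \]
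The latter lies in $D_*$ because $ab=b(a*b)$.
If $d$ and $\partial d$ lie in $D_*$, so does $\partial(de_q)$.
Hence $\partial D_*\subset D_*$.
Finally, $c[q]-c=\pm\partial(ce_q)$ for every cycle $c$ of $C_*$.
\end{proof}

From now on all operators act on $C_*$.
For $s\in\Gamma$ and $t=s[x,g]\in sG_x$, put
$\langle s,t\rangle_x=se_{(x,g)}$.
The first formula of \eqref{eq:leibniz} and the vanishing of
\eqref{eq:relations} become
\begin{gather}
\gamma\langle s,t\rangle_x\delta
=\langle\gamma s\delta,\gamma t\delta\rangle_{x\delta}
\qquad(\gamma,\delta\in\Gamma),\label{eq:equivariance}\\
\langle s,t\rangle_x+\langle t,u\rangle_x=\langle s,u\rangle_x,\qquad
\langle s,t\rangle_x\langle s',t'\rangle_{xs'}=0.\label{eq:brackets}
\end{gather}
For a tuple $\mathbf{s}=(s_0,\ldots,s_n)$ of elements of one left coset
of $G_x$, we define a bidiagonal matrix of operators, with rows and
columns numbered from $0$:
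\[ M_x(\mathbf{s})=\begin{pmatrix}
s_0&\langle s_0,s_1\rangle_x&&\\
&s_1&\ddots&\\
&&\ddots&\langle s_{n-1},s_n\rangle_x\\
&&&s_n
\end{pmatrix}. \]
Since $\langle s,s\rangle_x=0$, a constant tuple gives the
\textit{scalar} matrix $s_0I$, whatever $x$ is.
We write $d_jM_x(\mathbf{s})$ for the matrix of the tuple with $s_j$
deleted.

\begin{lemma}\label{lem:matrix}
With tuples multiplied entrywise, the following hold.
\begin{itemize}
\item[(1)]
$\gamma M_x(\mathbf{s})\delta=M_{x\delta}(\gamma\mathbf{s}\delta)$ for
$\gamma,\delta\in\Gamma$.
\item[(2)]
$M_x(\mathbf{s})M_{x'}(\mathbf{s}')=M_{x'}(\mathbf{s}\mathbf{s}')$ if
$x'=xs'_0$.
\item[(3)]
For $y\in Y$ and matrices $M_1,\ldots,M_k$ of the above form with
$n\geq1$,
\[ \partial\bigl(y(M_1\cdots M_k)_{0n}\bigr)
=\sum_{j=0}^n(-1)^j\,y(d_jM_1\cdots d_jM_k)_{0,n-1}. \]
\end{itemize}
\end{lemma}

\begin{proof}
(1) This is \eqref{eq:equivariance}.

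(2) Since $G_{x'}$ fixes $x'$, we have $xs'_j=x'$ for all $j$.
By \eqref{eq:equivariance} and \eqref{eq:brackets}, the $(j,j+1)$ entry
of the product is
\[ \langle s_js'_j,s_js'_{j+1}\rangle_{x'}
+\langle s_js'_{j+1},s_{j+1}s'_{j+1}\rangle_{x'}
=\langle s_js'_j,s_{j+1}s'_{j+1}\rangle_{x'}, \]
and the $(j,j+2)$ entry is
$\langle s_j,s_{j+1}\rangle_x\langle s'_{j+1},s'_{j+2}\rangle_{x'}=0$.

(3) Let $L_*$ be the simplicial chain complex of the simplex
$(0,\ldots,n)$.
For a face $\tau$, form the first $i$ matrices from the subtuples indexed
by $\tau$, multiply them, and apply the upper right entry to $y$.
This defines $u_i:L_*\to C_*$, and we show by induction that $u_i$ is a
chain map.
The map $u_0$ sends vertices to $y$ and all other faces to $0$, so it is
one.
If $M_i=M_x(\mathbf{s})$, define $\nu:C_*\otimes L_*\to C_*$ by
\[ \nu(c\otimes(j))=cs_j,\qquad
\nu(c\otimes(j,l))=c\langle s_j,s_l\rangle_x, \]
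and by zero on higher faces.
It is a chain map by \eqref{eq:leibniz} and the first formula of
\eqref{eq:brackets}.
The rule for matrix multiplication says that
$u_i=\nu\circ(u_{i-1}\otimes\mathrm{id})\circ\mathrm{AW}$, where
$\mathrm{AW}(j_0,\ldots,j_m)=\sum_l(j_0,\ldots,j_l)\otimes(j_l,\ldots,j_m)$
is the Alexander--Whitney chain map.
\end{proof}

\section{Handlebody-links and their colorings}
\label{sec:coloring}

A \textit{handlebody-link} $H$ is a regular neighborhood of a finite
trivalent graph $K\subset S^3$, where circle components are allowed.
Equivalence is given by orientation-preserving homeomorphisms of $S^3$,
which need not respect $K$.
We write $S^3=\mathbb{R}^3\cup\{\infty\}$ and suppose that the vertical
projection of $K\subset\mathbb{R}^3$ is a diagram $D\subset\mathbb{R}^2$.
As regular neighborhoods are unique up to equivalence, we take $H$ to be
a thin tube about $K$.
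In particular, the vertical segment between the two strands at a crossing
is not contained in $H$.

Orient the edges arbitrarily, and turn each orientation a quarter turn
counterclockwise to get a \textit{normal}.
The \textit{arcs} of $D$ end at undercrossings and vertices.
At a crossing $\chi$, the over-arc is called $\chi_3$, and its normal
points from the under-arc $\chi_1$ to the under-arc $\chi_2$.
At a vertex $\omega$, the arcs are $\omega_1,\omega_2,\omega_3$ in
clockwise order, and $\epsilon_i$ is $1$ or $-1$ according as $\omega_i$
is incoming or outgoing.
An \textit{$X_Y$-coloring} $C$ of $D$ assigns
$C(\alpha)=(x_\alpha,g_\alpha)\in Q$ to each arc $\alpha$ and $C(R)\in Y$
to each region $R$, so that
\begin{itemize}
\item $C(\chi_2)=C(\chi_1)*C(\chi_3)$ at each crossing;
\item $x_{\omega_1}=x_{\omega_2}=x_{\omega_3}$ and
$g_{\omega_1}^{\epsilon_1}g_{\omega_2}^{\epsilon_2}g_{\omega_3}^{\epsilon_3}=1$
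at each vertex;
\item $C(R')=C(R)*C(\alpha)$ whenever the normal of $\alpha$ points from
$R$ to $R'$.
\end{itemize}

Put $E=S^3\setminus\operatorname{int}H$ and
$G_H=\pi_1(E,\infty)=\pi_1(S^3\setminus K,\infty)$, with paths composed
from left to right.
For an arc $\alpha$, let $p_\alpha$ be a path rising vertically to
$\infty$ from the top of the tube about $\alpha$.
Let $m_\alpha\subset\partial H$ be the meridian at the initial point of
$p_\alpha$ which passes beneath $\alpha$ in the direction of the normal.
The Wirtinger presentation of $G_H$ has the generators
$\mu_\alpha=p_\alpha^{-1}m_\alpha p_\alpha$ and the relations
\[ \mu_{\chi_1}\mu_{\chi_3}=\mu_{\chi_3}\mu_{\chi_2},\qquad
\mu_{\omega_1}^{\epsilon_1}\mu_{\omega_2}^{\epsilon_2}
\mu_{\omega_3}^{\epsilon_3}=1. \]
Thus $C$ defines $\rho_C\in\operatorname{Hom}(G_H,G)$ by
$\mu_\alpha\mapsto g_\alpha$.
For $u\in\mathbb{R}^2$, let $\lambda_u$ be the vertical line over $u$,
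traversed upward and regarded as a loop at $\infty$.

A \textit{tail} is a path in $E$ from a point of $\partial H$ to
$\infty$.
We write $p\sim p'$ if $p$ and $p'$ are homotopic through tails.
A \textit{coloring of $H$} is a triple $(\phi,f,y)$, consisting of a
homomorphism $\phi:G_H\to\Gamma$, a map $f$ from tails to $X$, and an
element $y\in Y$, with the following properties.
\begin{itemize}
\item[(C1)] $f(p)=f(p')$ if $p\sim p'$, and $f(p\ell)=f(p)\phi(\ell)$ for
$\ell\in G_H$.
\item[(C2)] If $m$ is a loop in $\partial H$ at the initial point of a
tail $p$, and $m$ is null-homotopic in $H$, then
$\phi(p^{-1}mp)\in G_{f(p)}$.
\end{itemize}
This definition involves only $H$ and the point $\infty$.

\begin{lemma}\label{lem:coloring}
The colorings of $H$ correspond bijectively to the $X_Y$-colorings of $D$
by
\[ x_\alpha=f(p_\alpha),\qquad[C(\alpha)]=\phi(\mu_\alpha),\qquad
C(R)=y\phi(\lambda_u)\quad(u\in R). \]
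Under this correspondence $\rho_C=\kappa\circ\phi$.
\end{lemma}

\begin{proof}
Suppose first that we are given elements $C(\alpha)=(x_\alpha,g_\alpha)$
and a homomorphism $\phi$ with $\phi(\mu_\alpha)=[C(\alpha)]$.
Every tail is homotopic to some $p_\alpha\ell$.
So there is at most one $f$ satisfying (C1) and $f(p_\alpha)=x_\alpha$,
and it exists exactly when
\begin{equation}\label{eq:slide}
x_\alpha\phi(p_\alpha^{-1}wp_\beta)=x_\beta
\end{equation}
for every path $w$ in $\partial H$ from $p_\alpha(0)$ to $p_\beta(0)$.
The meridians $m_\alpha$ and the copy of $K$ on top of the tube cut
$\partial H$ into disks.
Hence it suffices to test \eqref{eq:slide} on the meridians and on paths
along the top that pass at most one undercrossing or vertex.
For $w=m_\alpha$ it holds because $G_{x_\alpha}$ fixes $x_\alpha$.
Along the top, $p_\alpha^{-1}wp_\beta$ is $\mu_{\chi_3}^{\pm1}$ if $w$
passes under $\chi_3$, and is $1$ otherwise.
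Thus $f$ exists exactly when the $X$-components of the crossing and
vertex conditions hold.

Now a coloring of $H$ determines the elements $C(\alpha)$ by (C2).
They satisfy the $X$-components of these conditions by the above, and the
$G$-components by the Wirtinger relations.
The region condition holds because
$\lambda_{u'}=\lambda_u\mu_\alpha$ in $G_H$ when the normal of $\alpha$
points from the region of $u$ to that of $u'$.

Conversely, an $X_Y$-coloring $C$ determines $\phi$ by the Wirtinger
presentation, and then $f$ by the above.
The element $y$ must be the color of the unbounded region, and this
choice gives the right colors for all regions.
It remains to check (C2).
The disks bounded by the $m_\alpha$ cut $H$ into balls, so a loop $m$ as
in (C2) is homotopic in $\partial H$ to a product of conjugates of the
$m_\alpha^{\pm1}$.
Then $p^{-1}mp$ is a product of elements
$\ell^{-1}\mu_\alpha^{\pm1}\ell$ with $p\sim p_\alpha\ell$, and $\phi$
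sends each of them into
$\phi(\ell)^{-1}G_{x_\alpha}\phi(\ell)=G_{f(p)}$.
\end{proof}

\section{A chain map}
\label{sec:chainmap}

Fix a coloring $(\phi,f,y)$ of $H$.
Let $N$ be the union of $H$ and an open collar of $\partial H$ in
$E\setminus\{\infty\}$.
The pair $(N,N\cap E)$ deformation retracts onto $(H,\partial H)$.
We may therefore let tails start in $N\cap E$, and (C1), (C2) remain true
with $(N,N\cap E)$ in place of $(H,\partial H)$.

A \textit{detour} of a loop $\lambda:[0,1]\to S^3$ at $\infty$ is a loop
$\bar\lambda$ in $E$ obtained from $\lambda$ by a homotopy in which each
point $\lambda(t)$ stays fixed or moves within $H$.
Every loop has one.
Indeed, only finitely many components of
$\lambda^{-1}(\operatorname{int}H)$ meet the compact set
$\lambda^{-1}(K)$.
On each of these, deform $\lambda$ within $H$ into $\partial H$, keeping
the ends fixed.
This is possible because the boundary of a handlebody is connected and
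carries its fundamental group.
Then apply the retraction $r:S^3\setminus K\to E$ given by
$H\setminus K\cong\partial H\times[0,1)$.
We call a detour made in this way a \textit{$K$-detour}.

Let $T$ be a space and $F:T\times[0,1]\to S^3$ a continuous family of
loops at $\infty$.
Choose a detour of each loop $F(v,\cdot)$; no continuity in $v$ is
required.
A \textit{cut} of a subset $S\subset T$ is a partition
$0=t_0<\cdots<t_k=1$ such that
\begin{itemize}
\item each \textit{plate} $F(S\times\{t_i\})$ misses $H$, and
\item each \textit{box} $F(S\times[t_{i-1},t_i])$ misses $H$ or lies in
$N$.
\end{itemize}
The union of two cuts is a cut.
We call $S$ \textit{small} if it has a cut.
Every point $v$ has a small neighborhood: divide the loop $F(v,\cdot)$
into pieces lying in $N$ or in $S^3\setminus H$, and discard the division
points that lie in $H$.
By compactness, the result is a cut of a neighborhood of $v$.

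We recall the theorem on small simplices
\cite[Proposition~2.21]{Hatcher}.
If the interiors of a collection of subsets cover a space, then the
singular simplices lying in members of the collection span a subcomplex
whose inclusion is an isomorphism on homology.
So the complex $S_*(T)$ spanned by the simplices with small image
computes $H_*(T)$.

Let $\sigma$ be such an $n$-simplex, with vertices $v_0,\ldots,v_n$, and
take a cut of its image.
For each $i$, choose a path $p_{i0}$ in $E$ from $F(v_0,t_i)$ to
$\infty$, constant if $i=0$ or $k$.
Let $p_{ij}$ run in the $i$th plate along the edge of $\sigma$ from $v_j$
to $v_0$ and then follow $p_{i0}$.
Let $\bar\lambda_{ij}$ be the restriction to $[t_{i-1},t_i]$ of the
detour chosen at $v_j$, and put
\[ s_{ij}=\phi(p_{i-1,j}^{-1}\,\bar\lambda_{ij}\,p_{ij})\in\Gamma
\qquad(1\leq i\leq k,\ 0\leq j\leq n). \]
Then
\begin{equation}\label{eq:rectangle}
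s_{i0}^{-1}s_{ij}=\phi(p_{i0}^{-1}mp_{i0}),
\end{equation}
where $m$ runs backward along $\bar\lambda_{i0}$, along an edge in the
$(i-1)$st plate, forward along $\bar\lambda_{ij}$, and back along an edge
in the $i$th plate.
When the detours are undone, $m$ becomes the boundary of a singular
rectangle in the $i$th box.

If this box misses $H$, then $s_{ij}$ is independent of $j$, and we put
$M_i=s_{i0}I$.
If it lies in $N$, then $m$ lies in $N\cap E$ and is null-homotopic in
$N$.
In this case $x_i=f(p_{ij})$ is independent of $j$ by (C1), and
$s_{ij}\in s_{i0}G_{x_i}$ by (C2).
We then put $M_i=M_{x_i}(s_{i0},\ldots,s_{in})$.
The two rules agree when both apply.
Define
\[ U(\sigma)=y\,(M_1\cdots M_k)_{0n}\in C_n. \]

\begin{lemma}\label{lem:chainmap}
The element $U(\sigma)$ depends neither on the paths $p_{i0}$ nor on the
cut, and $U:S_*(T)\to C_*$ is a chain map.
\end{lemma}

\begin{proof}
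By (C1) and Lemma~\ref{lem:matrix}~(1), replacing $p_{i0}$ with
$p_{i0}\ell$ turns $M_i$ into $M_i\phi(\ell)$ and $M_{i+1}$ into
$\phi(\ell)^{-1}M_{i+1}$.
The product is unchanged.

Two cuts have a common refinement, so it suffices to consider the removal
of one division point $t_i$.
The tuple of the merged box is the product of the tuples of its two
parts.
If the merged box misses $H$, all three matrices are scalar.
If it lies in $N$, then $\bar\lambda_{i+1,0}$ lies in $N\cap E$, and (C1)
gives
\[ x_is_{i+1,0}=f(\bar\lambda_{i+1,0}\,p_{i+1,0})=x_{i+1}, \]
so that Lemma~\ref{lem:matrix}~(2) applies.
In both cases the matrix of the merged box is $M_iM_{i+1}$.

We may now compute $U$ on the faces of $\sigma$ with the cut and the
paths chosen for $\sigma$.
Then $\partial U(\sigma)=U(\partial\sigma)$ is
Lemma~\ref{lem:matrix}~(3).
\end{proof}

\section{Cocycle invariants}
\label{sec:invariants}

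At a crossing $\chi$ of $D$, let $R_\chi$ be the region out of which both
normals point.
The sign $\epsilon(\chi)$ is $1$ if the normals of $\chi_1$ and $\chi_3$,
in this order, form a clockwise frame, and is $-1$ otherwise (see
Figure~\ref{fig:crossing}).
The chain attached in \cite{IIJO} to an $X_Y$-coloring $C$ is
\[ W(D;C)=\sum_\chi\epsilon(\chi)\,(C(R_\chi),C(\chi_1),C(\chi_3))\in C_2. \]

Give $S^2=\mathbb{R}^2\cup\{\infty\}$ the clockwise orientation.
Parametrize all the lines $\lambda_u$ by one increasing homeomorphism
$(0,1)\to\mathbb{R}$, and let $\lambda_\infty$ be the constant loop.
Then $F(u,t)=\lambda_u(t)$ is a continuous family with $T=S^2$.
Let $U$ be its chain map, formed with $K$-detours, any collar, and the
coloring of $H$ that corresponds to $C$.

\begin{figure}[ht]
\centering
\begin{picture}(130,110)
\put(15,55){\line(1,0){45}}
\put(70,55){\line(1,0){45}}
\put(65,10){\line(0,1){90}}
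\put(40,30){\dashbox{2}(50,50){}}
\put(66,18){\makebox(0,0){$\rightarrow$}}
\put(27,56){\makebox(0,0){$\uparrow$}}
\put(6,55){\makebox(0,0){$\chi_1$}}
\put(124,55){\makebox(0,0){$\chi_2$}}
\put(65,3){\makebox(0,0){$\chi_3$}}
\put(33,25){\makebox(0,0){$u_0$}}
\put(33,85){\makebox(0,0){$u_1$}}
\put(98,85){\makebox(0,0){$u_2$}}
\put(98,25){\makebox(0,0){$u_3$}}
\end{picture}
\caption{A crossing with $\epsilon(\chi)=1$ and $u_0\in R_\chi$.}
\label{fig:crossing}
\end{figure}

\begin{lemma}\label{lem:evaluation}
We have $W(D;C)=U(z)$ for a cycle $z\in S_2(S^2)$ representing the
fundamental class.
In particular, $W(D;C)$ is a cycle.
\end{lemma}

\begin{proof}
If a box misses $K$, then the loop $m$ in \eqref{eq:rectangle} bounds the
image under $r$ of a rectangle in that box, and so the matrix of the box
is scalar.
Call a small set \textit{plain} if the part of $K$ over it is connected
or empty.
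At most one box of a plain set meets $K$.
For a $2$-simplex $\sigma$ in a plain set, the product $M_1\cdots M_k$ is
therefore bidiagonal, and $U(\sigma)=0$.

About each crossing $\chi$ take a parallelogram $u_0u_1u_2u_3$ with
$u_0\in R_\chi$, whose side $u_0u_1$ crosses $\chi_1$ and whose side
$u_0u_3$ crosses $\chi_3$.
With the clockwise orientation, it is the chain
\[ z_\chi=\epsilon(\chi)\bigl([u_0u_1u_2]-[u_0u_3u_2]\bigr). \]
Since $H$ is thin, a sufficiently small parallelogram has a cut with a
plate between the two strands.
The lower and the upper strand then lie in boxes numbered $a<b$, and no
other box meets $K$.
We have $a>1$, because $\infty\notin N$.

For $0<i<k$, let $p_{i0}$ follow the detour of $\lambda_{u_0}$ upward.
For both triangles this gives $M_1=\phi(\lambda_{u_0})I$, and $M_i=I$ for
$i\neq1,a,b$.
Sliding the initial points within the boxes to the tops of the strands
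shows that $p_{a0}\sim p_{\chi_1}$ and $p_{b0}\sim p_{\chi_3}$.
The loop defining $s_{aj}$ is $\mu_{\chi_1}$ if the lower strand
separates the $j$th vertex from $u_0$ in the parallelogram, and is
trivial otherwise.
The same holds for $s_{bj}$, with $\mu_{\chi_3}$ and the upper strand.
Writing $q=C(\chi_1)$ and $q'=C(\chi_3)$, we obtain
\[ \begin{array}{c|ccc}
&\text{tuple of box }a&\text{tuple of box }b&(M_aM_b)_{02}\\ \hline
{}[u_0u_1u_2]&(1,[q],[q])&(1,1,[q'])&e_qe_{q'}\\
{}[u_0u_3u_2]&(1,1,[q])&(1,[q'],[q'])&0
\end{array} \]
Since $y\phi(\lambda_{u_0})=C(R_\chi)$, it follows that
$U(z_\chi)=\epsilon(\chi)(C(R_\chi),q,q')$.

Let $\Sigma$ be $S^2$ with the crossings removed.
Every point of $\Sigma$ has a plain neighborhood, and the sides of the
parallelograms are plain.
The cycle $\sum_\chi\partial z_\chi$ is null-homologous in $\Sigma$.
By the theorem on small simplices it equals $\partial z'$, where $z'$ is
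a chain of simplices lying in plain subsets of $\Sigma$.
The cycle $z=\sum_\chi z_\chi-z'$ has local degree one at the crossings,
so it represents the fundamental class, and $U(z)=W(D;C)$.
If there is no crossing, take for $z$ any fundamental cycle whose
simplices lie in plain sets.
\end{proof}

Let $\operatorname{Conj}(G_H,G)$ be the quotient of
$\operatorname{Hom}(G_H,G)$ by conjugation.
With $C$ running over the $X_Y$-colorings of $D$, form the multisets
\begin{align*}
\mathcal{H}(D)&=\{[W(D;C)]\in H_2(X)_Y\},\\
\mathcal{H}(D;\rho)&=\{[W(D;C)]\in H_2(X)_Y\mid\rho_C=\rho\},\\
\mathcal{H}^{\rm hom}(D)
&=\{\mathcal{H}(D;\rho)\mid\rho\in\operatorname{Hom}(G_H,G)\},\\
\mathcal{H}^{\rm conj}(D)
&=\{\mathcal{H}(D;\rho)\mid\rho\in\operatorname{Conj}(G_H,G)\}.
\end{align*}
For an abelian group $A$ and a $2$-cocycle $\theta$ of
$\operatorname{Hom}(C_*,A)$, define $\Phi_\theta(D)$,
$\Phi_\theta(D;\rho)$, $\Phi_\theta^{\rm hom}(D)$ and
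$\Phi_\theta^{\rm conj}(D)$ in the same way, with $\theta(W(D;C))$ in
place of $[W(D;C)]$.

\begin{theorem}[{\cite[Theorem~5.5]{IIJO}}]\label{thm:main}
The multisets $\mathcal{H}(D;\rho)$ and $\Phi_\theta(D;\rho)$ are
unchanged when $\rho$ is conjugated.
Each of
\[ \mathcal{H}(D),\quad\Phi_\theta(D),\quad
\mathcal{H}^{\rm hom}(D),\quad\Phi_\theta^{\rm hom}(D),\quad
\mathcal{H}^{\rm conj}(D),\quad\Phi_\theta^{\rm conj}(D) \]
depends only on the equivalence class of the handlebody-link represented
by $D$.
\end{theorem}

\begin{proof}
A cocycle $\theta$ induces a homomorphism $H_2(X)_Y\to A$, so it is
enough to treat the multisets of homology classes.
Given $g\in G$, choose $\gamma\in\Gamma$ with $\kappa(\gamma)=g$.
Acting by $\gamma$ on all colors is a bijection from the colorings with
$\rho_C=\rho$ to those with $\rho_C=g^{-1}\rho g$.
It sends $W(D;C)$ to $W(D;C)\gamma$, which has the same class by
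Lemma~\ref{lem:complex}.
This proves the first assertion.

Let $D$ and $D'$ be diagrams of arbitrarily oriented graphs $K$ and $K'$
with thin neighborhoods $H$ and $H'$.
Let $h$ be an orientation-preserving homeomorphism of $S^3$ with
$h(H')=H$.
Since $S^3\setminus H$ is a connected manifold, we may assume that
$h(\infty)=\infty$.
Then $h$ identifies the colorings of $H'$ with those of $H$.
By Lemma~\ref{lem:coloring}, we get a bijection $C'\leftrightarrow C$
between the $X_Y$-colorings of $D'$ and $D$ such that
$\rho_{C'}=\rho_C\circ h_*$, where $h_*:G_{H'}\to G_H$ is the induced
isomorphism.
It remains to show that $[W(D';C')]=[W(D;C)]$.

The degree is an isomorphism $\pi_3(S^3)\to\mathbb{Z}$
\cite[Corollary~4.25]{Hatcher}, so there is a homotopy
$h_\tau:S^3\to S^3$ fixing $\infty$ with $h_0=\mathrm{id}$ and $h_1=h$.
Apply Lemma~\ref{lem:chainmap} to the coloring of $H$ given by $C$ and to
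the family
\[ T=S^2\times[0,1],\qquad F((u,\tau),t)=h_\tau(\lambda_u(t)). \]
Use $K$-detours for $\tau=0$, the images under $h$ of $K'$-detours for
$\tau=1$, and any detours in between.
On $S^2\times\{0\}$, the resulting chain map $U$ is that of
Lemma~\ref{lem:evaluation} for $(D,C)$.
On $S^2\times\{1\}$, it is that for $(D',C')$ with $h^{-1}(N)$ in place
of $N$, because $h$ carries all the data of one construction to those of
the other.
The two spheres are homologous in $T$, and hence
\[ [W(D;C)]=U_*[S^2\times\{0\}]=U_*[S^2\times\{1\}]=[W(D';C')].
\qedhere \]
\end{proof}

The formula that is used in \cite{IIJO} to detect chirality follows in
the same way.

\begin{theorem}[{\cite[Theorem~5.6]{IIJO}}]
The six invariants of the mirror image of $H$ are obtained from those of
$H$ by changing the sign of every element of $H_2(X)_Y$ or $A$ that
occurs in them.
\end{theorem}

\begin{proof}
Repeat the last proof with $h$ reversing the orientation, and take for
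$h_0$ the reflection in a vertical plane.
This reflection permutes the loops $\lambda_u$ by a map of $S^2$ of
degree $-1$, so that $U_*[S^2\times\{0\}]=-[W(D;C)]$.
\end{proof}

\end{document}
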